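\documentclass{amsart}

\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\F{{\mathbf F}}
\def\Ql{\bar{\mathbf Q}_{\ell}}
\def\Zl{\bar{\mathbf Z}_{\ell}}
\def\Gal{\mathrm{Gal}}
\def\End{\mathrm{End}}
\def\Hom{\mathrm{Hom}}
\def\Ind{\mathrm{Ind}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\PGL{\mathrm{PGL}}
\def\tr{\mathrm{tr}}
\def\ab{\mathrm{ab}}
\def\cyc{\mathrm{cyc}}
\def\rad{\mathrm{rad}}
\def\m{{\mathfrak m}}
\def\A{{\mathcal A}}
\def\cS{{\mathcal S}}
\def\ep{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Arithmetic local systems]
{Arithmetic local systems, weights and infinite Galois extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Throughout, $K$ is a number field with algebraic closure $\bar K$, and $L\subset\bar K$ is a Galois extension of $K$, usually of infinite degree. For a field $F$ between $K$ and $\bar K$ put $G_F=\Gal(\bar K/F)$. Three extensions of $K$ play a special role: the field $K^{\cyc}$ generated by all roots of unity, the maximal abelian extension $K^{\ab}$, and the field $K^{\rad}\supset K^{\cyc}$ generated by all roots of all elements of $K$. The $\ell$-adic cyclotomic character is denoted by $\chi_\ell$ and its reduction modulo $\ell$ by $\bar\chi_\ell$.

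Let $X$ be a smooth, geometrically connected, quasi-projective variety over $K$ and let $\pi=\pi_1(X_{\bar K})$. This profinite group is topologically finitely generated. An {\sl $\ell$-adic local system} of rank $n$ is an isomorphism class of continuous representations $\rho:\pi\to\GL_n(\Ql)$. Its {\sl reduction} $\bar\rho$ is the semisimple representation over $\bar\F_\ell$ obtained from any stable lattice. The exact sequence
$$1\to\pi\to\pi_1(X)\to G_K\to1$$
makes $G_K$ act on local systems: $(\sigma\rho)(g)=\rho(\gamma^{-1}g\gamma)$, where $\gamma$ lifts $\sigma$. One calls $\rho$ {\sl arithmetic} if its $G_K$-orbit is finite. Semisimple local systems of geometric origin are arithmetic. The {\sl field of moduli} of $\rho$ is the fixed field of its stabilizer, and the {\sl degree of $\rho$ over $L$} is the cardinality of its $G_L$-orbit.

Arithmetic local systems are the higher rank counterparts of torsion points on abelian varieties; see \cite{Litt}, \cite{EK}. For an abelian variety over $K$, the torsion over $L$ is known to be finite in many cases where $L/K$ is infinite. Serre and Imai \cite{Imai} treated $L=K(\mu_{\ell^\infty})$, and Ribet \cite{KL} treated $L=K^{\cyc}$. Bogomolov treated every $L$ for which $L\cap K^{\ab}$ is finite over $K$ (see \cite{Zarhin}). When $K$ has no CM subfield, Zarhin \cite{Zarhin} showed that it is enough for $L\cap K^{\cyc}$ to be finite over $K$. R\"ossler and Szamuely \cite{RS} extended Ribet's theorem to cohomology of odd degree.

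In higher rank, the finiteness theorems closest to ours bound one of the two fields involved. Litt \cite{Litt} proved that there are finitely many semisimple arithmetic local systems of given rank with coefficients in a fixed finite extension of $\Q_\ell$. Finiteness for a fixed reduction and a fixed field of moduli follows, by specialization to a finite field, from the work of Lafforgue \cite{Lafforgue}; compare \cite{deJong}. We consider the problem of extending the theorems on torsion to higher rank, with both the coefficients and the field of moduli unbounded.

\begin{defn}
The extension $L/K$ satisfies condition (A) if at least one of the following holds:
\begin{enumerate}
\item $L\cap K^{\ab}$ is finite over $K$;
\item $K$ has no CM subfield and $L\cap K^{\cyc}$ is finite over $K$.
\end{enumerate}
\end{defn}

\begin{thm}[Main Theorem]
Suppose that $L/K$ satisfies (A), and fix positive integers $n$, $d$, $M$. Let $\Sigma_\ell$ be the set of semisimple $\ell$-adic local systems on $X_{\bar K}$ that have rank $n$, degree at most $d$ over $L$, and a reduction whose image has order at most $M$. Then:
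\begin{enumerate}
\item for every $\ell$, only finitely many members of $\Sigma_\ell$ are arithmetic;
\item for all but finitely many $\ell$, every member of $\Sigma_\ell$ has finite monodromy, of order at most $M$.
\end{enumerate}
\end{thm}

\begin{rem}
Let $X$ be an abelian variety and $n=d=M=1$. The Main Theorem then gives the finiteness of $H^1(X_{\bar K},\Q/\Z)^{G_L}$. Since the rational Tate modules, and the $\ell$-torsion for large $\ell$, are semisimple Galois modules, this is equivalent to the theorems of Bogomolov and Zarhin quoted above.
\end{rem}

For a single prime we prove more. Fix $\ell$, a continuous semisimple representation $\bar\rho:\pi\to\GL_n(\bar\F_\ell)$ and an integer $d\ge1$. Denote by $\A=\A(\bar\rho,L,d)$ the set of semisimple arithmetic local systems with reduction $\bar\rho$ and of degree at most $d$ over $L$.

\begin{defn}
A local system has {\sl level $m$ at infinity} if, after pull-back to any smooth curve over $\bar K$, all eigenvalues of its local monodromy at the punctures are $m$th roots of unity. Let $\A_m\subset\A$ be the subset of such local systems. If $X$ is projective then $\A_1=\A$.
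\end{defn}

\begin{thm}\label{fixed}
The set $\A$ is finite in each of the following cases:
\begin{enumerate}
\item[(a)] $L$ contains no $\Z_\ell$-extension of $K$;
\item[(b)] $K$ has no CM subfield and $L$ does not contain the cyclotomic $\Z_\ell$-extension of $K$.
\end{enumerate}
For every $m$, the set $\A_m$ is finite in each of the following cases:
\begin{enumerate}
\item[(c)] $L\subset K^{\rad}$, for instance $L=K^{\cyc}$;
\item[(d)] $K$ has no CM subfield and $L\subset K^{\ab}$.
\end{enumerate}
\end{thm}

\begin{cor}
If $X$ is projective over $\Q$, then only finitely many semisimple arithmetic local systems with a given reduction have a field of moduli that is abelian over $\Q$.
\end{cor}

Part (1) of the Main Theorem follows from (a) and (b), because only finitely many reductions have rank $n$ and image of order at most $M$. All four cases of Theorem \ref{fixed} come from the next statement. A finite-dimensional continuous $\Ql$-representation of $G_K$ is called {\sl geometric} if it is unramified almost everywhere and de Rham at the places above $\ell$. Its {\sl weights} are those of the eigenvalues of geometric Frobenius at almost all places.

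\begin{thm}\label{criterion}
If $\A$ is infinite, there is a non-zero geometric representation $V$ of $G_K$, mixed of weights at least $1$, on which $G_L$ acts through a finite group. If some $\A_m$ is infinite, then $V$ can be taken pure of weight $1$.
\end{thm}

\begin{rem}
These results fall short of an unrestricted higher rank form of Ribet's theorem. The reduction is always fixed or bounded. Over $K^{\cyc}$ we treat one prime $\ell$ at a time, and for a fixed $\ell$ we count arithmetic local systems only. In Section \ref{examples} we show that the hypotheses on CM subfields and on the level at infinity cannot be omitted.
\end{rem}

The representation $V$ comes from a tangent space to the Zariski closure of infinitely many points in a deformation space. Galois actions on such spaces, and the weights on their tangent spaces, are used in \cite{deJong}, \cite{Litt} and \cite{EK}. The passage from a piece fixed by $G_L$ to its determinant is used for abelian varieties in \cite[Section 6]{Zarhin}, and the parity of weights is used in \cite{RS}. Theorems \ref{criterion} and \ref{fixed} are proved in Section \ref{proofs}. Part (2) of the Main Theorem is proved in Section \ref{large}.

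\section{The tangent representation}\label{tangent}

If $\dim X=0$ there is nothing to prove. Otherwise, by the Lefschetz theorem for quasi-projective varieties \cite[Part II, 5.1]{GM}, a general linear section of dimension one, defined over $K$, is a smooth geometrically connected curve whose geometric fundamental group surjects onto $\pi$. Restriction to this curve is injective on local systems and commutes with $G_K$. It preserves monodromy groups and the level at infinity. So for all the proofs {\sl we assume that $X$ is a curve}.

Let $j:X\hookrightarrow\bar X$ be the smooth completion. For each geometric point $y$ of $\bar X\setminus X$ choose a topological generator $g_y\in\pi$ of an inertia group at $y$. A cohomology class of $\pi$ is {\sl parabolic} if its restriction to each of these inertia groups vanishes.

Let $\rho$ be irreducible and arithmetic, with field of moduli $K(\rho)$. Realize it over a finite extension $E$ of $\Q_\ell$. For $\gamma\in\pi_1(X_{K(\rho)})$ there is a unique $B_\gamma\in\PGL_n(E)$ such that
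$$\rho(\gamma g\gamma^{-1})=B_\gamma\rho(g)B_\gamma^{-1}\qquad(g\in\pi).$$
The matrices $\rho(g)$ span the matrix algebra, so $\gamma\mapsto B_\gamma$ is a continuous homomorphism. Thus $\End\,\rho$ is a lisse sheaf on $X_{K(\rho)}$. The resulting action of $G_{K(\rho)}$ on $H^1(\pi,\End\,\rho)=H^1(X_{\bar K},\End\,\rho)$ is given on cocycles by
\begin{equation}\label{action}
(\gamma c)(g)=B_\gamma\,c(\gamma^{-1}g\gamma)\,B_\gamma^{-1}.
\end{equation}

\begin{thm}\label{T}
Suppose that $\A$ is infinite. There exist an irreducible arithmetic local system $\rho$, an open subgroup $H\subset G_{K(\rho)}$, an integer $r\ge1$ and a non-zero $H$-stable subspace
$$T\subset H^1(\pi,\End\,\rho)$$
such that $\sigma^r$ acts trivially on $T$ for all $\sigma\in H\cap G_L$. If $\A_m$ is infinite, one may require in addition that $T$ consist of parabolic classes.
\end{thm}

We use two standard facts.

First, let $O$ be the ring of integers of a finite extension of $\Q_\ell$, and suppose that $\bar\rho$ is defined over its residue field $k$. The continuous determinants, in the sense of Chenevier, that lift the determinant of $\bar\rho$ have a universal ring $R$. It is a complete local Noetherian $O$-algebra with residue field $k$, topologically generated by the coefficients of the characteristic polynomials of the elements of $\pi$ \cite[Section 3]{Chenevier}. We denote the universal trace by $t:\pi\to R$. A local system $\rho$ with reduction $\bar\rho$ gives an $O$-algebra map $x_\rho:R\to\Zl$ whose image is finite over $\Z_\ell$, and $x_\rho\circ t=\tr\,\rho$. If $\rho$ is semisimple, it is determined by $x_\rho$. The stabilizer of $\bar\rho$ in $G_K$ acts on $R$, with
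$$\sigma(t(g))=t(\gamma g\gamma^{-1}),\qquad x_{\sigma\rho}=x_\rho\circ\sigma^{-1}.$$

Second, let $\rho$ be absolutely irreducible over $E$ and let $\ep^2=0$. A pseudocharacter with values in $E[\ep]$ that lifts $\tr\,\rho$ is the trace of a lift of $\rho$, and this lift is unique up to conjugation \cite{Nyssen}, \cite{Rouquier}.

\begin{proof}[Proof of Theorem \ref{T}]
An irreducible constituent of a member of $\A$ is arithmetic and has degree at most $nd$ over $L$. Its reduction is a summand of $\bar\rho$, and it inherits the level at infinity. After changing $n$, $d$ and $\bar\rho$, we therefore have an infinite set $\cS\subset\A$ of {\sl irreducible} local systems. When $\A_m$ is infinite, only finitely many Jordan forms are possible for the local monodromy. In that case we shrink $\cS$ so that, for each $y$, the conjugacy class of $\rho(g_y)$ is the same for all $\rho\in\cS$. In the other case put $m=1$.

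Choose a finite extension $K_1/K$ that contains $\mu_m$, over which all punctures are rational, and such that $G_{K_1}$ fixes $\bar\rho$. An element $\sigma\in G_{K_1}$ replaces $\rho(g_y)$ by a conjugate of $\rho(g_y)^a$, where $a\in\hat\Z^*$ and $a\equiv1\bmod m$. For local systems of level $m$ this does not change the conjugacy class. Since $G_L$ is normal in $G_K$, the degree over $L$ is also unchanged. So we may enlarge $\cS$ to make it $G_{K_1}$-stable.

Take $O$ containing $\mu_m$, and let $A$ be the image of
$$(x_\rho)_{\rho\in\cS}:R[1/\ell]\to\prod_{\rho\in\cS}\Ql.$$
This is a Noetherian ring on which $G_{K_1}$ acts. Put $r=d!$. For $\sigma\in G_{K_1}\cap G_L$, the element $\sigma^r$ fixes every member of $\cS$, and hence acts trivially on $A$.

The kernel $\m_\rho\subset A$ of $x_\rho$ is a maximal ideal whose residue field is finite over $\Q_\ell$. Each such ideal arises from only finitely many $\rho$. As $A$ has finitely many minimal primes, there is a $\rho\in\cS$ for which $\m_\rho$ is not minimal. Fix this $\rho$. Then $\m_\rho/\m_\rho^2\ne0$. Therefore the space $T$ of $O$-linear derivations $\delta:A\to\Ql$ at the point $x_\rho$ is non-zero and finite-dimensional. The stabilizer $H$ of $\rho$ in $G_{K_1}$ is open and acts on $T$ by $\sigma\delta=\delta\circ\sigma^{-1}$. For $\sigma\in H\cap G_L$, the element $\sigma^r$ acts trivially.

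We now embed $T$ in cohomology. Let $\mathfrak p$ be the kernel of $x_\rho$ on $R$. The ring $R/\mathfrak p^2$ is finite over $\Z_\ell$, so each $\delta\in T$ is continuous on $R$. In $A$, the coefficients of characteristic polynomials are polynomials in traces. Hence $\delta$ is determined by the continuous function $\delta\circ t$. For $E$ large enough, $\tr\,\rho+\ep\,\delta\circ t$ is a pseudocharacter with values in $E[\ep]$. It is thus the trace of a representation $\rho_\ep=(1+\ep c)\rho$.

Choose $g_1,\dots,g_{n^2}\in\pi$ such that the $\rho(g_i)$ form a basis of the matrix algebra. The entries of $\rho_\ep(g)$ are linear combinations of the traces of the $\rho_\ep(g_ig)$, so the cocycle $c$ is continuous. Its class is determined by the relation
$$\delta(t(g))=\tr(c(g)\rho(g))\qquad(g\in\pi).$$
The map $\delta\mapsto[c]$ is linear and injective, and it is $H$-equivariant by \eqref{action}. This proves the first assertion.

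Suppose finally that the conjugacy classes of the local monodromy are constant on $\cS$, and fix $y$. Put $\Delta=\det(t(g_ig_k))\in A$, so that $x_\rho(\Delta)\ne0$. Consider the matrix
$$P=(t(g_ig_k))^{-1}\,(t(g_ig_yg_k)),$$
of size $n^2$, with entries in $A[1/\Delta]$. At a point $\rho'\in\cS$ where $\Delta\ne0$, it is the matrix of left multiplication by $\rho'(g_y)$ in the basis $\rho'(g_k)$. It therefore lies in the conjugacy class $\mathcal C$ of $\rho(g_y)\otimes1$, and this class is defined over $O[1/\ell]$.

An element of $A[1/\Delta]$ that vanishes at all these points is zero. So $P$ satisfies the equations of the closure of $\mathcal C$. Since $\mathcal C$ is open in its closure, $\delta(P)$ is tangent to $\mathcal C$ at $x_\rho(P)$. In other words, it is a commutator with $x_\rho(P)$. On the other hand, $x_\rho(P)+\ep\,\delta(P)$ is the matrix of left multiplication by $\rho_\ep(g_y)$ in the basis $\rho_\ep(g_k)$. Returning to the standard basis, we find a matrix $Y$ with
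$$c(g_y)\rho(g_y)\otimes1=[Y,\rho(g_y)\otimes1].$$
Take the trace over the second factor and divide by $n$. This gives $c(g_y)=Y_0-\rho(g_y)Y_0\rho(g_y)^{-1}$ for some $Y_0$. Thus $[c]$ is parabolic.
\end{proof}

\section{Weights and the de Rham property}

\begin{lem}\label{weights}
Let $\rho$ be an irreducible arithmetic local system on the curve $X$. The representation $H^1(\pi,\End\,\rho)$ of $G_{K(\rho)}$ is geometric and mixed of weights at least $1$. Its subspace of parabolic classes is pure of weight $1$.
\end{lem}

\begin{proof}
The assertions may be checked over a finite extension. So assume that $K=K(\rho)$ and that $X$ has a rational point, whence $\pi_1(X)=\pi\rtimes G_K$. A small open subgroup of $\PGL_n(E)$ lifts isomorphically to $\SL_n(E)$. After a further finite extension, the restriction of $\gamma\mapsto B_\gamma$ to $G_K$ therefore lifts to $\SL_n(E)$. Then $(g,\gamma)\mapsto\rho(g)B_\gamma$ defines a geometrically irreducible lisse sheaf $\mathcal L$ on $X$.

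Let $v$ be a place above $\ell$. By Petrov's theorem \cite{Petrov}, a geometrically irreducible $\Ql$-sheaf on a smooth variety over $K_v$ becomes de Rham after a twist by a character of the Galois group of $K_v$. Hence $\End\,\mathcal L$ is de Rham on $X_{K_v}$. The cohomology of a de Rham sheaf on a smooth algebraic variety is a de Rham representation \cite[Theorem 1.1]{DLLZ}.

Now let $v$ be a place of residue characteristic $q\ne\ell$ at which $\bar X$ and its punctures have good reduction. Assume also that $q$ does not divide the order of the profinite group $\rho(\pi)$. These conditions exclude finitely many $v$. The representation $\rho$ factors through the maximal prime-to-$q$ quotient $\pi'$ of $\pi$. By Grothendieck's specialization theorem \cite[Exp.~XIII]{SGA1}, $\pi'$ is also the maximal prime-to-$q$ quotient of the geometric fundamental group of the special fibre. This identification respects the outer action of the decomposition group. In particular $\rho$ gives an irreducible local system $\rho_v$ on the geometric special fibre, and $\rho_v$ is fixed by Frobenius.

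The kernels of the two maps onto $\pi'$ have no non-trivial $\ell$-quotient. So the first cohomology of $\End\,\rho$ and that of $\End\,\rho_v$ are both equal to $H^1(\pi',\End\,\rho)$. By \eqref{action}, the Galois action on this space depends only on the outer action on $\pi'$. It is therefore unramified at $v$, and Frobenius may be computed on the special fibre.

The local system $\rho_v$ descends to a sheaf over the residue field with determinant of finite order \cite[1.3]{Deligne}. That sheaf is pure of weight $0$ by \cite[Theorem VII.6]{Lafforgue}, and hence so is $\End\,\rho_v$. By \cite[3.3.5]{Deligne}, its $H^1$ is mixed of weights at least $1$. The parabolic classes form the first cohomology of $j_*\End\,\rho_v$ on the complete curve, which is pure of weight $1$ by \cite[3.2.3]{Deligne}.
\end{proof}

We also need the following form of a theorem of Artin and Weil \cite[Ch.~II, Section 3]{SerreBook}.

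\begin{lem}\label{AW}
Suppose that $K$ has no CM subfield. Let $n_\tau$ be integers indexed by the embeddings $\tau:K\to\bar\Q$. If $\prod_\tau\tau(u)^{n_\tau}=1$ for all $u$ in a subgroup of finite index in $O_K^*$, then the $n_\tau$ are all equal.
\end{lem}

\begin{cor}\label{char}
If $K$ has no CM subfield, every geometric character of $G_K$ is the product of an integral power of $\chi_\ell$ and a character of finite order.
\end{cor}

\begin{proof}
View the character $\psi$ as a character of the id\`ele class group. It is Hodge--Tate, so near the identity of $(K\otimes\Q_\ell)^*$ it has the form $x\mapsto\prod\tau(x)^{n_\tau}$ \cite[Ch.~III]{SerreBook}. Elsewhere it is ramified at finitely many places, and finitely at each. Hence Lemma \ref{AW} applies to the $n_\tau$. After multiplication by a power of $\chi_\ell$, the character $\psi$ thus factors through a ray class group.
\end{proof}

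\section{Proof of Theorems \ref{criterion} and \ref{fixed}}\label{proofs}

\subsection{The representation $V$}
Take $T$, $H$ and $r$ from Theorem \ref{T}, and put $V=\Ind_H^{G_K}T$. By Lemma \ref{weights}, $V$ is geometric and has the required weights. Let $H_0$ be the intersection of the conjugates of $H$. As $G_L$ is normal in $G_K$, the image of $H_0\cap G_L$ in $\GL(V)$ has exponent dividing $r$. A linear group of finite exponent in characteristic zero is finite, by Burnside's theorem. Since $H_0\cap G_L$ has finite index in $G_L$, Theorem \ref{criterion} is proved.

\subsection{Cases (a) and (b)}
Suppose that $\A$ is infinite, and let $\psi=\det V$. This character is geometric and has positive weight, so its order is infinite. Some power of it is trivial on $G_L$. Hence $\Gal(L/K)$ has an infinite commutative $\ell$-adic Lie group as a quotient, and $L$ contains a $\Z_\ell$-extension of $K$. This proves (a).

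If $K$ has no CM subfield, Corollary \ref{char} shows that a non-zero power of $\chi_\ell$ is trivial on $G_L$. Then $L$ contains the cyclotomic $\Z_\ell$-extension of $K$. This proves (b).

\subsection{Cases (c) and (d)}
Enlarging $L$ can only enlarge $\A_m$. So let $L=K^{\rad}$ in case (c) and $L=K^{\ab}$ in case (d), and suppose that $\A_m$ is infinite. Let $W$ be an irreducible constituent of $V$. It is geometric and pure of weight $1$. Let $\Gamma$ be the image of $G_K$ in $\GL(W)$ and let $\mathfrak g$ be its Lie algebra over $\Q_\ell$. The algebra $\mathfrak g$ is reductive, since $W$ is semisimple. The image $\Gamma_L$ of $G_L$ is finite, so $\mathfrak g$ is also the Lie algebra of the quotient $\Gamma/\Gamma_L$ of $\Gal(L/K)$.

In case (c), let $\mathfrak b\subset\mathfrak g$ be the Lie algebra of the image of $\Gal(K^{\rad}/K^{\cyc})$. It is a commutative ideal, hence central. So an open subgroup of $G_K$ acts trivially on $\mathfrak b$ by conjugation. By Kummer theory, $G_K$ acts on $\mathfrak b$ through $\chi_\ell$. Therefore $\mathfrak b=0$, and $G_{K^{\cyc}}$ has finite image in $\Gamma$.

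In both cases, then, the commutator subgroup of $\Gamma$ is finite. Hence $\Gamma$ commutes with $\mathfrak g$. By Schur's lemma, an open subgroup of $G_K$ acts on $W$ through a scalar character $\varphi$.

Moreover, some power of $\det W$ factors through $\chi_\ell$. In case (d) this follows from Corollary \ref{char}. In case (c) some power of $\det W$ factors through the open subgroup $\Gal(K^{\cyc}/K)$ of $\hat\Z^*$, and open subgroups of $\prod_{p\ne\ell}\Z_p^*$ have no non-zero continuous homomorphism to $\Z_\ell$.

On a smaller open subgroup we therefore have $\varphi=\chi_\ell^s$ with $s\in\Ql$. Since $\varphi$ is Hodge--Tate, $s$ is an integer. So $W$ has the even weight $-2s$, a contradiction. This completes the proof of Theorem \ref{fixed}.

\section{Large primes}\label{large}

We prove part (2) of the Main Theorem. Let $\pi_0$ be the intersection of the open normal subgroups of $\pi$ of index at most $M$. It is open and characteristic. The corresponding covering of $X_{\bar K}$ has a geometrically connected model $X'\to X_{K'}$ over a finite Galois extension $K'/K$. Enlarge $K'$ so that the punctures of $X'$ are rational and the Jacobian of its completion is semistable. Put
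$$e=[K':K],\qquad H_\ell=\Hom(\pi_0,\F_\ell)=H^1(X'_{\bar K},\F_\ell).$$

It is enough to show that, for large $\ell$, every $\rho\in\Sigma_\ell$ is trivial on $\pi_0$. Indeed, if $\ell$ does not divide $[\pi:\pi_0]$, the monodromy group of such a $\rho$ is isomorphic to that of its reduction.

\begin{lem}\label{modl}
Let $\ell>n$, and suppose that some $\rho\in\Sigma_\ell$ is non-trivial on $\pi_0$. Then, for some $i$ with $1\le i<2^n$, there is a non-zero $G_{K'}$-submodule $U\subset H_\ell^{\otimes i}$ on which $\sigma^{d!}$ acts trivially for all $\sigma\in G_{K'}\cap G_L$.
\end{lem}

\begin{proof}
The restriction of $\rho$ to $\pi_0$ is semisimple and non-trivial, and its reduction is trivial. Let $R$ be the universal ring over $\Z_\ell$ attached to the trivial $n$-dimensional representation of $\pi_0$, as in Section \ref{tangent}. Let $\cS$ consist of the trivial local system and the $G_{K'}$-orbit of $\rho|_{\pi_0}$. Let $A$ be the image of $R$ in $\prod_{\cS}\Zl$.

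The complete local Noetherian ring $A$ has at least two $\Z_\ell$-algebra maps to $\Zl$, so it is not a quotient of $\Z_\ell$. Hence the space $T$ of $\Z_\ell$-linear derivations $A\to\F_\ell$ is non-zero. The group $G_{K'}$ acts on $T$. For $\sigma\in G_{K'}\cap G_L$, the element $\sigma^{d!}$ fixes $\cS$ pointwise and so acts trivially on $T$.

As $\ell>n$, the ring $R$ is topologically generated by traces. So $\delta\in T$ is determined by the locally constant central function $t'=\delta\circ t$, which satisfies $t'(1)=0$. Extend $t'$ linearly to $\F_\ell[\pi_0]$, and let $I$ be the augmentation ideal.

The function $n+\ep t'$ is a pseudocharacter of dimension $n$. It therefore satisfies the Frobenius identity: the alternating sum, over the permutations of $n+1$ arguments, of the products of traces along the cycles is zero. The linear extension of this pseudocharacter equals $\ep t'$ on $I$. So, for arguments in $I$, only the permutations with a single cycle contribute. With the arguments $x,\dots,x,y$ we obtain $n!\,t'(x^ny)=0$. Thus
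$$t'(x^ny)=0\qquad(x,y\in I).$$
Let $J$ be the ideal of the non-unital algebra $I$ generated by the $n$th powers. Since $t'$ is central, it vanishes on $JI$. In characteristic greater than $n$, an associative algebra that satisfies $x^n=0$ is nilpotent of index at most $2^n-1$ (the Nagata--Higman theorem \cite{Higman}). So $I^{2^n-1}\subset J$, and $t'$ vanishes on $I^{2^n}$.

Let $i$ be the largest integer such that some $t'$ coming from $T$ is non-zero on $I^i$. Then $1\le i<2^n$. For each $\delta\in T$, the function
$$(g_1,\dots,g_i)\mapsto t'\bigl((g_1-1)\cdots(g_i-1)\bigr)$$
is continuous and is a homomorphism in each variable. This defines a non-zero $G_{K'}$-equivariant map $T\to H_\ell^{\otimes i}$. Take $U$ to be its image.
\end{proof}

Suppose that the hypothesis of Lemma \ref{modl} holds for infinitely many $\ell$. For these primes put
$$\psi_\ell=\det\Ind_{G_{K'}}^{G_K}U:\ G_K\to\F_\ell^*.$$
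The character $\psi_\ell^{\,e\cdot d!}$ is trivial on $G_L$, and $\dim U$ is bounded independently of $\ell$.

\subsection{The order of $\psi_\ell$}\label{order}
Fix a place $w$ of $K'$ at which $X'$ and its conjugates over $K$ have good reduction. The eigenvalues of geometric Frobenius at $w$ on the first cohomology of these curves are algebraic integers that do not depend on $\ell$. All their complex absolute values exceed $1$. The value of $\psi_\ell$ on this Frobenius is the reduction, modulo a prime above $\ell$, of a non-empty product of boundedly many of them. There are finitely many such products, and none is a root of unity. Hence {\sl the order of $\psi_\ell$ tends to infinity with $\ell$}.

\subsection{Case (1) of condition (A)}
The character $\psi_\ell^{\,e\cdot d!}$ factors through the fixed finite group $\Gal(L\cap K^{\ab}/K)$. This contradicts \ref{order}.

\subsection{Case (2) of condition (A)}
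Here we use Serre's argument with global units \cite{Serre72}; see also \cite{LV}. At places not above $\ell$, the inertia groups of $K'$ act unipotently on $H_\ell$ and on its conjugates. So $\psi_\ell^e$ is unramified at all finite places not above $\ell$.

Let $\ell$ be so large that it is unramified in $K'$ and that all the curves have good reduction above it. Let $v$ be a place of $K$ above $\ell$. The module $H_\ell$ is an extension of copies of $\bar\chi_\ell^{-1}$ by the dual of the $\ell$-torsion of the Jacobian. By Raynaud's theorem \cite[Corollary 3.4.4]{Raynaud}, each tame inertia character that occurs in $H_\ell\otimes\bar\F_\ell$ is the inverse of a product of distinct fundamental characters of one level, and that level is bounded. The same holds for the conjugate curves. So there are integers $h$ and $C$, independent of $\ell$, such that on the inertia group at $v$
$$\psi_\ell=\theta^{-(b_0+b_1\ell+\dots+b_{h-1}\ell^{h-1})},\qquad 0\le b_k\le C,$$
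where $\theta$ is a fundamental character of level $h$. For $\ell>C+1$ the digits $b_k$ are unique. Raising to the $\ell$th power permutes them cyclically and fixes $\psi_\ell$, so they are all equal. Thus $\psi_\ell=\bar\chi_\ell^{-a_v}$ on inertia at $v$, with $0\le a_v\le C$.

Choose a prime $\mathfrak l$ of $\bar\Q$ above $\ell$. For an embedding $\tau:K\to\bar\Q$, put $n_\tau=a_v$, where $v$ is the place $\tau^{-1}(\mathfrak l)$. The reciprocity law for $\psi_\ell^{2e}$ gives
$$\prod_\tau\tau(u)^{2en_\tau}\equiv1\pmod{\mathfrak l}\qquad(u\in O_K^*).$$
The group $O_K^*$ is finitely generated, and there are finitely many possible families $(n_\tau)$. For large $\ell$ these congruences are therefore equalities. By Lemma \ref{AW}, all the $a_v$ have a common value $a$.

The character $(\psi_\ell\bar\chi_\ell^a)^e$ is now unramified at every finite place. Its order divides the narrow class number $h^+$ of $K$. It follows that $\psi_\ell^{\,eh^+d!}$ is trivial both on $G_{K^{\cyc}}$ and on $G_L$. So it factors through the fixed finite group $\Gal(L\cap K^{\cyc}/K)$. This again contradicts \ref{order}, and the Main Theorem is proved.

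\section{Examples}\label{examples}

\subsection{}
The level at infinity must be bounded in cases (c) and (d), in every rank. Let $K=\Q$ and $X=\mathbf P^1\setminus\{0,1,\infty\}$. Take two coprime monic polynomials of degree $n$ whose roots are roots of unity of $\ell$-power order. Their companion matrices generate an irreducible hypergeometric local system, which is determined by its local monodromy \cite{BH}. This local system is therefore arithmetic, with field of moduli inside $\Q(\mu_{\ell^\infty})$. Both companion matrices reduce to the same unipotent matrix, so the reduction is trivial. Hence $\A$ is infinite for trivial $\bar\rho$, $d=1$ and $L=\Q(\mu_{\ell^\infty})$.

These local systems have bounded degree over the cyclotomic $\Z_\ell$-extension of $\Q$. So, for $K=\Q$, the condition on $L$ in (b) is necessary as well as sufficient for all the sets $\A$ to be finite.

\subsection{}
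The hypothesis on CM subfields cannot be dropped. In \cite[Section 5]{Zarhin} there is an elliptic curve $X$ with complex multiplication by an imaginary quadratic field $K$, together with a split prime $\ell=\mathfrak q\bar{\mathfrak q}$, such that the abelian extension $L=K(X[\mathfrak q^\infty])$ satisfies $L\cap K^{\cyc}=K$. The group $G_L$ acts trivially on the quotient $T_{\mathfrak q}(X)\cong\Z_\ell$ of $\pi$. The characters of finite order of this quotient form an infinite set of arithmetic local systems with trivial reduction, all fixed by $G_L$. So (b), (d) and case (2) of the Main Theorem fail for this $K$.

\end{document}
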